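# Tracking a slowly varying quantum observable: optimal bounds, jump rates and spikes

Claude

*Autonomous unpublished manuscript*

**Abstract.** An observable with finite spectrum is monitored by a long sequence of probes. The dynamics is close to a non-demolition measurement and may depend on all earlier outcomes. Ballesteros, Fraas, Fröhlich and Schubnel proved that the state then lies near an eigenspace with high probability. We prove the optimal form of their theorem, without their positivity hypothesis, and determine the jump rates for general models. Under positivity we find the exact asymptotics of the error probability. Finally, we obtain the law of the spikes between jumps in arbitrary dimension, both for diffusive measurements and, under positivity and a non-lattice condition, for repeated measurements.

## 1 Introduction: Questions and answers

Suppose that an observable $\mathcal N$ is measured indirectly through a stream of probes, and that it is almost, but not exactly, conserved. How sharply does the measurement protocol fix its value? How often does this value change? What does the state do between two changes?

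A concrete instance is the quantum dot of Ballesteros, Fraas, Fröhlich and Schubnel [1]. There $\mathcal N$ counts the bound electrons, and each probe electron is scattered onto one of two detectors with probabilities that depend on the eigenvalue $\nu$ of $\mathcal N$. Without tunneling, the state converges to an eigenspace of $\mathcal N$ [1, 2, 3].

The main result of [1], Theorem 4.2.2, concerns a dynamics within relative distance $d_1$ of this ideal one. It assumes that every outcome has positive probability for every $\nu$. It states that, for small $d_1$ and at late times, the state is within $\theta$ of an eigenspace with probability at least $1-\theta$. The underlying estimate bounds the error probability by a power $d_1^\alpha$ with $\alpha<1$, and the transition rates for general models are left open.

Let $\varepsilon$ be the amplitude of the perturbation; $\varepsilon=\sqrt{d_1}$ is always admissible. Let $\Delta_n$ be the conditional probability that the best guess of $\nu$ after $n$ probes is wrong. We prove the following.

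**(A)** $\mathbb P(\Delta_n>\theta)\le C\varepsilon^2/\theta$ for $n\ge C\log(1/\varepsilon)$. The theorem of [1] holds for $d_1\le c\theta^2$ without positivity, and this range is optimal.

**(B)** Under positivity, $\mathbb E\Delta_n$ is determined up to $o(\varepsilon^2\log\varepsilon^{-2})$ by the jump rates and the relative entropies of the outcome distributions.

**(C)** In every model, jumps from $\mu$ to $\nu$ occur at the rate $\mathrm{Tr}(\rho_nR_n(\mu,\nu))$, for an explicit operator $R_n(\mu,\nu)$. Degenerate eigenvalues and dependence on the past are allowed.

**(D)** Between jumps, the populations make brief excursions ("spikes") along the edges of the simplex. Their heights $h$ have intensity $\kappa\,h^{-2}dh$ times the jump rate. Here $\kappa=1$ for diffusive measurements, while for repeated measurements (under positivity and a non-lattice condition) $\kappa$ is an explicit overshoot constant.

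Jump rates have been computed since [1] for autonomous models with non-degenerate $\mathcal N$. Ballesteros, Crawford, Fraas, Fröhlich and Schubnel [4] treat Hamiltonian perturbations with Poissonian measurement times. They prove convergence to a Markov chain and bound the mean distance to an eigenstate by $C\varepsilon|\log\varepsilon|^{1/2}$; in our setting (A) gives $C\varepsilon$. For diffusive measurements, the rates were found by Bauer, Bernard and Tilloy [5], and convergence was proved in the Meyer–Zheng topology by Benoist et al. [6]. Statement (B) is a quantum version of a theorem of Khasminskii and Zeitouni [7] on hidden Markov chains. In the quantum problem there is no hidden chain to condition on.

Spikes were analyzed in [8]. Their law is known for one-dimensional diffusions [9, 10, 11] and for qubit models with resetting [12]. The higher-dimensional problem is posed as open in [6, 10], and Theorem 4.3.1 solves it for the equations of [6].

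Section 2 describes the models and the operators $R_n$. Section 3 contains (A) and (B), and Section 4 contains (C) and (D). The proofs are in the Appendix.

## 2 A family of perturbed non-demolition models

### 2.1 Description of the models

Let $\mathcal N=\sum_{\nu}\nu\,\Pi_\nu$ act on a separable Hilbert space and have $N\ge2$ eigenvalues, $N<\infty$, of arbitrary multiplicities. The outcomes lie in a finite set $\sigma_S$. We fix pairwise distinct probability distributions $p_\nu$ on $\sigma_S$, and a number $b\in(0,1)$ such that
$$\sum_\xi\sqrt{p_\mu(\xi)p_\nu(\xi)}\le b\qquad(\mu\ne\nu).$$

A model assigns to each word $\underline\xi^{(n)}=(\xi_1,\dots,\xi_n)$ a completely positive map $\Phi_{\underline\xi^{(n)}}$ on the trace class, such that the sum over the last letter preserves the trace. Let $\mathcal F_n$ be generated by the first $n$ outcomes. Given $\mathcal F_n$, the next outcome $\xi$ has probability
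$$P_n(\xi)=\mathrm{Tr}\,\Phi_{\underline\xi^{(n)}\xi}[\rho_n],\qquad\text{and then}\quad\rho_{n+1}=\Phi_{\underline\xi^{(n)}\xi}[\rho_n]/P_n(\xi).$$
The initial state $\rho_0$ is arbitrary.

**Assumption 2.1.1.** *There is a constant $A$ such that, for each map $\Phi$ of the model, with last letter $\xi$, for all $\mu,\nu$, and for each density matrix $\rho=\Pi_\mu\rho\Pi_\mu$,*
$$\Big|\sqrt{\mathrm{Tr}(\Pi_\nu\Phi[\rho])}-\delta_{\mu\nu}\sqrt{p_\mu(\xi)}\Big|\le A\varepsilon .$$

The ideal maps of [1] are $\tilde\Phi_\xi[\rho]=C_\xi\rho C_\xi^*$, where $C_\xi=\sum_\nu c_\xi(\nu)\Pi_\nu$ and $|c_\xi(\nu)|^2=p_\nu(\xi)$. Assumption 4.1.1(i) of [1] reads
$$\|\Phi_{\underline\xi^{(n)}}-\tilde\Phi_{\xi_n}\|\le d_1\|\tilde\Phi_{\xi_n}\|,\tag{2.1}$$
and it implies ours with $A=1$ and $\varepsilon=\sqrt{d_1}$. Perturbing the Kraus operators by $O(\varepsilon)$ is also allowed. Part (ii) of that assumption requires *positivity*: $p_\nu(\xi)>0$ for all $\nu,\xi$. We use positivity only where we say so.

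Throughout, $\varepsilon$ is small and $L=\log\varepsilon^{-2}$. Constants $c,C$ depend only on $A$ and the $p_\nu$. All error terms are uniform in the model and in $\rho_0$. A model restarted at a stopping time is again a model, so our estimates also hold conditionally. We write $\mathbb P_\nu$ for the law of i.i.d. outcomes with distribution $p_\nu$, and set
$$x_n(\nu)=\mathrm{Tr}(\Pi_\nu\rho_n),\qquad\hat\nu_n=\operatorname{argmax}_\nu x_n(\nu),\qquad\Delta_n=1-x_n(\hat\nu_n).$$
No estimator predicts a direct measurement of $\mathcal N$ at time $n$ with error probability below $\mathbb E\Delta_n$.

**Lemma 2.1.2.** *Let $\xi=\xi_{n+1}$.*

*(a) $\big|\sqrt{P_n(\xi)x_{n+1}(\nu)}-\sqrt{p_\nu(\xi)x_n(\nu)}\big|\le C\varepsilon$.*

*(b) $P_n(\xi)x_{n+1}(\nu)=q_\nu(\xi)x_n(\nu)+g_\nu(\xi)$, where $q_\nu=p_\nu+O(\varepsilon)$ is an $\mathcal F_n$-measurable probability distribution and $|g_\nu(\xi)|\le C(\varepsilon\sqrt{\Delta_n}+\varepsilon^2)$.*

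*(c) $\mathbb E[\sqrt{\Delta_{n+m}}\mid\mathcal F_n]\le C(b^m\sqrt{\Delta_n}+\varepsilon)$ for all $m\ge0$.*

### 2.2 Rate operators

The drift of $x_n$ can be of order $\varepsilon$, while jumps occur at rates of order $\varepsilon^2$. We remove the leading drift by a corrector, as in the homogenization and Schur complement arguments of [4, 6].

For a bounded family of operators $Y=(Y_n(\underline\xi^{(n)}))$, put
$$(\mathcal TY)_n(\underline\xi^{(n)})=\sum_\xi\Phi^*_{\underline\xi^{(n)}\xi}\big[Y_{n+1}(\underline\xi^{(n)}\xi)\big],\qquad\mathcal QY=\sum_{\mu\ne\nu}\Pi_\mu Y\Pi_\nu .$$
Define
$$X^\nu=\sum_{k\ge1}(\mathcal Q\mathcal T)^k\Pi_\nu,\qquad R_n(\mu,\nu)=\Pi_\mu\big(\mathcal T(\Pi_\nu+X^\nu)\big)_n\Pi_\mu-\delta_{\mu\nu}\Pi_\mu,\tag{2.2}$$
and $r_n(\mu,\nu)=\mathrm{Tr}(\rho_nR_n(\mu,\nu))$.

**Lemma 2.2.1.** *The series converges geometrically, and $\|R_n(\mu,\nu)\|\le C\varepsilon^2$. The process $y_n(\nu)=x_n(\nu)+\mathrm{Tr}(\rho_nX^\nu_n)$ satisfies $|y_n-x_n|\le C\varepsilon\sqrt{\Delta_n}$, and*
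$$y_n(\nu)-\sum_{j<n}\sum_\mu r_j(\mu,\nu)$$
*is a martingale. Moreover, $|r_j(\mu,\nu)|\le C\varepsilon^2x_j(\mu)$.*

**Example 2.2.2.** Suppose that the maps depend only on the last letter. Let their Kraus operators, finitely many and listed over all outcomes, be $K_\alpha=\sum_\nu c_\alpha(\nu)\Pi_\nu+\varepsilon B_\alpha+O(\varepsilon^2)$. For $\mu\ne\nu$ put
$$\gamma=\sum_\alpha\overline{c_\alpha(\nu)}c_\alpha(\mu),\qquad W=\frac1{1-\gamma}\sum_\alpha\overline{c_\alpha(\nu)}\,\Pi_\nu B_\alpha\Pi_\mu .$$
Then
$$R(\mu,\nu)=\varepsilon^2\sum_\alpha G_\alpha^*G_\alpha+O(\varepsilon^3),\qquad G_\alpha=\Pi_\nu B_\alpha\Pi_\mu+(c_\alpha(\mu)-c_\alpha(\nu))W.$$
For $K_\xi=C_\xi e^{-i\varepsilon H}$ the leading term is $\varepsilon^2\frac{1-|\gamma|^2}{|1-\gamma|^2}\,\Pi_\mu H\Pi_\nu H\Pi_\mu$.

## 3 How sharply facts emerge

### 3.1 The optimal bound

**Theorem 3.1.1 (Localization).** *For $n\ge CL$ and $0<\theta\le1$,*
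$$\mathbb P(\Delta_n>\theta)\le C\varepsilon^2/\theta .$$
*Consequently $\mathbb E\Delta_n\le C\varepsilon^2L$ and $\mathbb E\|\rho_n-\Pi_{\hat\nu_n}\rho_n\Pi_{\hat\nu_n}\|_1\le C\varepsilon$.*

**Corollary 3.1.2.** *Assume only (2.1). If $d_1\le c\theta^2$ and $n\ge C\log(2/\theta)$, then with probability at least $1-\theta$,*
$$\Delta_n\le\theta\qquad\text{and}\qquad\|\rho_n-\Pi_{\hat\nu_n}\rho_n\Pi_{\hat\nu_n}\|_1\le\theta .$$
*Conversely, for $d_1\le\theta\le c$ there is a qubit model satisfying (2.1) and positivity for which $\limsup_n\mathbb P(\Delta_n>\theta)\ge cd_1/\theta$.*

Thus neither the bound $\varepsilon^2/\theta$ nor the threshold $\theta^2$ can be improved beyond constants.

### 3.2 The exact error probability

Let $D_{\mu\nu}=\sum_\xi p_\nu(\xi)\log\big(p_\nu(\xi)/p_\mu(\xi)\big)$.

**Theorem 3.2.1 (Error probability).** *Assume positivity. Uniformly in $n\ge CL$,*
$$\mathbb E\Delta_n=\sum_{\mu\ne\nu}\ \sum_{1\le m\le L/D_{\mu\nu}}\mathbb E\,r_{n-m}(\mu,\nu)+o(\varepsilon^2L).$$

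In words, a jump from $\mu$ to $\nu$ goes unnoticed for $L/D_{\mu\nu}$ steps, and to leading order this is the only source of errors.

Positivity cannot be dropped. For a qubit, multiply the ideal maps by $1-\varepsilon^2$ and add a new outcome with map $\rho\mapsto\varepsilon^2\sigma_x\rho\sigma_x$. Then $R(\mu,\nu)=\varepsilon^2\Pi_\mu$ for $\mu\neq\nu$. But every jump is announced, so $\Delta_n\equiv0$ if $\rho_0$ is an eigenstate.

## 4 Quantum jumps and spikes

### 4.1 Transition rates for general models

Call $n$ a *rest time* if $\Delta_n\le\varepsilon^{1/3}$. An *excursion* is the stretch between consecutive rest times $n<n'$. Its *mark* is $Z=(\hat\nu_n,\hat\nu_{n'},\mathbf h)$, where
$$h_\nu=\max_{n\le j\le n'}x_j(\nu)\quad(\nu\ne\hat\nu_n),\qquad h_{\hat\nu_n}=0.$$
It is a *jump* if $\hat\nu_{n'}\ne\hat\nu_n$, and a *spike* otherwise. We write $\mathbf e_\nu$ for the vertices of the simplex.

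The *non-lattice condition* requires that, for $\mu\ne\nu$, the values of $\log(p_\nu/p_\mu)$ do not lie in a discrete subgroup of $\mathbb R$. Together with positivity, it gives Cramér's estimate [13, Ch. XII], with the constant in the form of [14, Ch. VIII]:
$$\lim_{z\to\infty}z\,\mathbb P_\mu\Big(\sup_n\prod_{i\le n}\frac{p_\nu(\xi_i)}{p_\mu(\xi_i)}>z\Big)=\kappa_{\mu\nu}:=\frac1{D_{\mu\nu}}\exp\Big(-\sum_{m\ge1}\frac1m\sum_{\underline\xi\in\sigma_S^m}\min\{\mathbb P_\mu(\underline\xi),\mathbb P_\nu(\underline\xi)\}\Big).\tag{4.1}$$
For a function $f$ of the mark, put
$$\mathbf n_{\mu\nu}(f)=f(\mu,\nu,\mathbf e_\nu)+\kappa_{\mu\nu}\int_0^1f(\mu,\mu,h\mathbf e_\nu)\,\frac{dh}{h^2}.$$

**Theorem 4.1.1 (Jumps and spikes).** *Fix $T<\infty$. Uniformly over stopping times $S\le T\varepsilon^{-2}$,*
$$\mathbb E\sum_{\substack{\text{excursions}\\\text{starting before }S}}f(Z)=\sum_{\mu\ne\nu}\mathbf n_{\mu\nu}(f)\;\mathbb E\sum_{j<S}r_j(\mu,\nu)+o(1)\tag{4.2}$$
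*in each of the following cases.*

*(a) $f$ depends only on the two labels and vanishes when they agree. Then $\mathbf n_{\mu\nu}(f)=f(\mu,\nu)$, and only Assumption 2.1.1 is needed.*

*(b) Positivity and the non-lattice condition hold, and $f$ is continuous and vanishes for $\max\mathbf h\le h_0$, for some $h_0>0$.*

Since (4.2) holds conditionally and at all stopping times, it identifies $r_j(\mu,\nu)$ as the asymptotic intensity of the jumps. For degenerate $\mu$, this intensity may depend on the state inside the eigenspace. The example in Section 3.2 has no spikes of positive height, so (b) requires positivity. We do not treat spikes in the lattice case.

### 4.2 The Markovian regime

Let $Y^\varepsilon_s$ be the value of $\hat\nu$ at the last rest time not exceeding $s\varepsilon^{-2}$, or at the first rest time if there is none.

**Corollary 4.2.1.** *Fix $\rho_0$. Suppose that $\varepsilon^{-2}R_n(\mu,\nu)\to Q(\mu,\nu)\Pi_\mu$ for $\mu\ne\nu$, in norm and uniformly in $n$ and the protocol. Then $Y^\varepsilon$ converges in law, in the Skorokhod topology, to the Markov chain $Y$ with rates $Q$ and initial law $x_0$.*

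*Assume also positivity and the non-lattice condition. Record each spike as the point $(\varepsilon^2\times\text{starting time},\mathbf h)$. These points converge jointly with $Y^\varepsilon$, vaguely on $\{\mathbf h\ne0\}$. Given $Y$, the limit is a Poisson process of points $(s,h\mathbf e_\nu)$, $\nu\ne Y_s$, with intensity*
$$\kappa_{Y_s\nu}\,Q(Y_s,\nu)\,ds\,\frac{dh}{h^2},\qquad0<h<1.$$

The hypothesis holds in Example 2.2.2 whenever $\mathcal N$ is non-degenerate. In this regime Theorem 3.2.1 takes the form of the classical formula of [7]:
$$\mathbb E\Delta_n=\varepsilon^2L\Big(\sum_{\mu\ne\nu}\mathbb Ex_n(\mu)\,\frac{Q(\mu,\nu)}{D_{\mu\nu}}+o(1)\Big).$$

### 4.3 Diffusive measurements

Let the Hilbert space be $\mathbb C^N$, with $\Pi_\nu=|\nu\rangle\langle\nu|$. For $a=0,1,2$, let $\mathcal L_a$ be the Lindbladian with Hamiltonian $H_a$ and finitely many operators $V_{a,k}$. Put $\mathcal L=\mathcal L_0+\varepsilon\mathcal L_1+\varepsilon^2\mathcal L_2$. After a rescaling of time, the equation of [6] is
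$$d\rho=\mathcal L[\rho]\,dt+\sum_{a,k}\sqrt{\varepsilon^a\eta_{a,k}}\,\Big(V_{a,k}\rho+\rho V_{a,k}^*-\mathrm{Tr}\big[(V_{a,k}+V_{a,k}^*)\rho\big]\rho\Big)dW^{a,k},$$
with efficiencies $\eta_{a,k}\in[0,1]$ and independent Brownian motions.

As in [6], we assume that $H_0$, $V_{0,k}$ and $V_{1,k}$ are diagonal, and that the vectors $l(\nu)=\big(2\sqrt{\eta_{0,k}}\,\mathrm{Re}\langle\nu|V_{0,k}|\nu\rangle\big)_k$ are pairwise distinct. Then $|\mu\rangle\langle\nu|$ is an eigenvector of $\mathcal L_0$, and its eigenvalue $\lambda_{\mu\nu}$ has negative real part for $\mu\ne\nu$. The rates of [5, 6] are
$$Q(\mu,\nu)=\sum_k|\langle\nu|V_{2,k}|\mu\rangle|^2-2|\langle\nu|H_1|\mu\rangle|^2\,\mathrm{Re}\,\lambda_{\mu\nu}^{-1}.$$
Rest times, excursions and marks are defined as before.

**Theorem 4.3.1 (Spikes in arbitrary dimension).** *For every $N$, both conclusions of Corollary 4.2.1 hold for this equation, with these rates and with $\kappa_{\mu\nu}=1$.*

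## 5 Appendix

### 5.1 Proofs of results in Section 2

**Proof of Lemma 2.1.2.** Let $\Phi=\Phi_{\underline\xi^{(n)}\xi}$ and $a_\mu=\Phi^*[\Pi_\nu]^{1/2}\Pi_\mu\rho_n^{1/2}$. In the Hilbert–Schmidt norm,
$$P_n(\xi)x_{n+1}(\nu)=\Big\|\sum_\mu a_\mu\Big\|^2,\qquad\|a_\mu\|=\sqrt{x_n(\mu)}\,\big(\delta_{\mu\nu}\sqrt{p_\nu(\xi)}+O(\varepsilon)\big).$$
The triangle inequality gives (a).

For (b), put $q_\nu(\xi)=\mathrm{Tr}\,\Phi[\Pi_\nu\rho_n\Pi_\nu]/x_n(\nu)$, or $q_\nu=p_\nu$ if $x_n(\nu)=0$. Then $\|a_\nu\|^2=q_\nu(\xi)x_n(\nu)+O(\varepsilon^2)$. Expand the square and use $x_n(\mu)x_n(\mu')\le\Delta_n$ for $\mu\ne\mu'$.

For (c), we adapt the Cauchy–Schwarz contraction of [1, Sect. 3.3]. Let $w_n=\sum_{\mu<\nu}\sqrt{x_n(\mu)x_n(\nu)}$, which is comparable to $\sqrt{\Delta_n}$. Multiplying the bounds (a) for $\mu$ and $\nu$ and summing over $\xi$ gives $\mathbb E[w_{n+1}\mid\mathcal F_n]\le bw_n+C\varepsilon$. Now iterate. ∎

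**Proof of Lemma 2.2.1.** Let $Y=\Pi_\nu Y\Pi_{\nu'}$. A Kraus decomposition and the Cauchy–Schwarz inequality give
$$\|\Pi_\mu\Phi^*[Y]\Pi_{\mu'}\|\le\|Y\|\big(\delta_{\mu\nu}\sqrt{p_\nu(\xi)}+A\varepsilon\big)\big(\delta_{\mu'\nu'}\sqrt{p_{\nu'}(\xi)}+A\varepsilon\big).$$
Norm a family by the supremum of the norms of its blocks. Then $\mathcal Q\mathcal T$ has norm at most $b+C\varepsilon<1$ on off-diagonal families, and $\mathcal Q\mathcal T\Pi_\nu=O(\varepsilon)$. Hence $X^\nu=O(\varepsilon)$. Since $X^\nu$ is off-diagonal, $|y_n-x_n|\le C\varepsilon\sqrt{\Delta_n}$.

The same inequality shows that the diagonal blocks of $\mathcal TX^\nu$ are $O(\varepsilon^2)$, and so is $\Pi_\mu(\mathcal T\Pi_\nu)\Pi_\mu$ for $\mu\ne\nu$. Together with $\mathcal T1=1$, this bounds $R_n$ and $r_n$.

Finally, $X^\nu=\mathcal Q\mathcal T(\Pi_\nu+X^\nu)$, so $(\mathcal T-1)(\Pi_\nu+X^\nu)=\sum_\mu R(\mu,\nu)$. The martingale property follows from $\mathbb E[\mathrm{Tr}(\rho_{n+1}Y_{n+1})\mid\mathcal F_n]=\mathrm{Tr}(\rho_n(\mathcal TY)_n)$. ∎

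**Verification of Example 2.2.2.** The equation for $X^\nu$ gives $\Pi_\nu X^\nu\Pi_\mu=\varepsilon W+O(\varepsilon^2)$. Blocks of $X^\nu$ not involving $\nu$ are $O(\varepsilon^2)$. With $M_\alpha=\Pi_\nu B_\alpha\Pi_\mu+c_\alpha(\mu)W$, formula (2.2) becomes
$$\varepsilon^{-2}R(\mu,\nu)=\sum_\alpha M_\alpha^*M_\alpha-W^*W+O(\varepsilon).$$
Since $\sum_\alpha\overline{c_\alpha(\nu)}M_\alpha=W$, the leading term equals $\sum_\alpha G_\alpha^*G_\alpha$. ∎

### 5.2 Proofs of results in Section 3

#### 5.2.1 An auxiliary lemma

The following bound is of Kesten–Goldie type [15]. We give a short good-$\lambda$ proof.

**Lemma 5.2.1.** *Let $\ell_i\ge0$ be i.i.d. with $\mathbb E\ell_i\le1$ and $\mathbb E\sqrt{\ell_i}\le b$. Put $\Lambda_k=\ell_1\cdots\ell_k$ and $\Sigma=\sum_{k\ge0}\sqrt{\Lambda_k}$. Then $\mathbb P(\Sigma>z)\le Cz^{-2}$.*

*Proof.* Let $\beta=(1-b)/8$, and let $i$ be the first index at which the partial sum exceeds $z$. If $\Sigma>2z$, then $\sum_{k\ge i}\sqrt{\Lambda_k}>z$. The conditional mean of this sum at time $i$ is at most $\sqrt{\Lambda_i}/(1-b)$. Also, $\mathbb P(\sup_k\sqrt{\Lambda_k}>\beta z)\le(\beta z)^{-2}$ by the maximal inequality. Therefore
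$$\mathbb P(\Sigma>2z)\le(\beta z)^{-2}+\tfrac18\,\mathbb P(\Sigma>z).$$
So $G(z)=z^2\,\mathbb P(\Sigma>z)$ satisfies $G(2z)\le4\beta^{-2}+G(z)/2$. As $G\le1$ on $(0,1]$, it is bounded. ∎

#### 5.2.2 Proofs of Theorem 3.1.1 and Corollary 3.1.2

Choose $m=O(L)$ with $b^m\le\varepsilon^2$, and let $n\ge2m$. Count time from $n-m$, so that we must bound $\Delta_m$. By Lemma 2.1.2(c), $\mathbb E\sqrt{\Delta_0}\le C\varepsilon$.

Put $\mu=\hat\nu_0$. Let $\tau$ be the first $j\ge0$ such that $x_j(\mu)<1/2$, or such that $j\ge1$ and $p_\mu(\xi_j)=0$. For $1\le j\le m$, let $\Omega_j=\{\tau\ge j,\ p_\mu(\xi_j)>0\}$.

Fix $\nu\ne\mu$, and put $o_i=x_i(\nu)/x_i(\mu)$ and $\ell=p_\nu/p_\mu$. On $\Omega_j$, Lemma 2.1.2(a) gives, for $i<j$,
$$P_i(\xi_{i+1})x_{i+1}(\mu)=(1+O(\varepsilon))\,p_\mu(\xi_{i+1})x_i(\mu),$$
$$\sqrt{o_{i+1}}\le(1+C\varepsilon)\sqrt{\ell(\xi_{i+1})o_i}+C\varepsilon .$$
Note that $\varepsilon m\le C$. Multiply the first relation over $i\le j-2$, and use $P_{j-1}\le1\le Cp_\mu(\xi_j)$. This shows that, given $\mathcal F_0$, each word in $\Omega_j$ has probability at most $C$ times its $\mathbb P_\mu$-probability. Iterating the second relation gives
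$$\sqrt{o_j}\le C\Big(\sqrt{\Delta_0\Lambda_j}+\varepsilon\sum_{k<j}\sqrt{\Lambda_k}\Big),\qquad\Lambda_k=\prod_{i=j-k+1}^j\ell(\xi_i).\tag{5.1}$$
Markov's inequality and Lemma 5.2.1, applied for each $\nu\neq\mu$, yield
$$\mathbb P\big(\Omega_j,\ 1-x_j(\mu)>\theta\big)\le C\big(\varepsilon b^j/\sqrt\theta+\varepsilon^2/\theta\big).\tag{5.2}$$

Next consider an outcome $\xi$ with $p_\mu(\xi)=0$. By Lemma 2.1.2(a),
$$P_{j-1}(\xi)\le C\Big(\varepsilon^2+\sum_{\nu:\,p_\nu(\xi)>0}x_{j-1}(\nu)\Big).$$
For such $\nu$ we have $\mathbb E_\mu\ell<1$, and we may assume that $b$ was chosen at least this large. Then $\mathbb E_\mu\Lambda_k\le b^k$. Squaring (5.1) and using Minkowski's inequality gives $\mathbb E[x_{j-1}(\nu);\tau\ge j]\le C(\varepsilon b^j+\varepsilon^2)$.

Combine this with (5.2) at $\theta=1/2$ and with $\mathbb P(\tau=0)\le C\varepsilon$. We obtain
$$\mathbb P(\tau=j)\le C(\varepsilon b^j+\varepsilon^2),\qquad0\le j\le m.$$
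Restarting at $\tau$ and using Lemma 2.1.2(c),
$$\mathbb P(\tau\le m,\ \Delta_m>\theta)\le\frac C{\sqrt\theta}\sum_{j=0}^m(\varepsilon b^j+\varepsilon^2)(b^{m-j}+\varepsilon)\le\frac{C\varepsilon^2}{\sqrt\theta}.$$
The event $\{\tau>m,\ \Delta_m>\theta\}$ is covered by (5.2) with $j=m$. This proves the tail bound. The two consequences follow by integration and from $\|\rho_n-\Pi_{\hat\nu_n}\rho_n\Pi_{\hat\nu_n}\|_1\le3\sqrt{\Delta_n}$. ∎

For the corollary, take $\varepsilon^2=c\theta^2$ with $c$ small. Then $\mathbb P(\Delta_n>\theta/2)\le\theta/2$. By (2.1), for $\mu\ne\nu$,
$$\mathbb E\|\Pi_\mu\rho_{n+1}\Pi_\nu\|_1\le b\,\mathbb E\|\Pi_\mu\rho_n\Pi_\nu\|_1+|\sigma_S|d_1 .$$
So the sum of the norms of the off-diagonal blocks has mean at most $C(b^n+d_1)\le\theta^2/4$. It exceeds $\theta/2$ with probability at most $\theta/2$. The remaining diagonal blocks have total norm $\Delta_n$, which proves the first claim.

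For the converse, precede each ideal measurement of a qubit by a $\sigma_x$-flip with probability $d=d_1/2$. Let $K=2\max p_\mu(\xi)/p_\nu(\xi)$ and $V_n=\min(\Delta_n,K\theta)$, with $K\theta\le1/2$.

If $\Delta_n\le\theta$, the flip raises the smaller population by at least $d/2$, to at most $2\theta$. The measurement preserves its mean and keeps it below $K\theta$. So $V_n$ has drift at least $d/2$ on $\{\Delta_n\le\theta\}$, and at least $-K\theta$ elsewhere. Since $V_n$ is bounded,
$$\limsup_n\mathbb P(\Delta_n>\theta)\ge\frac d{d+2K\theta}.\qquad∎$$

#### 5.2.3 Proof of Theorem 3.2.1

*Telescoping.* For nonnegative weights $v$, let
$$F_m(v)=\sum_{\underline\xi\in\sigma_S^m}\min_{\mu}\sum_{\nu\ne\mu}v_\nu\,\mathbb P_\nu(\underline\xi).$$
This is the Bayes risk after $m$ ideal observations. It is concave, increasing, homogeneous of degree one, and 1-Lipschitz in $\ell^1$. With componentwise products,
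$$F_{m+1}(v)=\sum_\xi F_m(p(\xi)v),\qquad F_m(x_j)\le F_0(x_j)=\Delta_j,\qquad F_m(x_j)\le N^2b^m.$$

Take $M=O(L)$ with $b^M\le\varepsilon^2$ and $M\ge2L/\min D_{\mu\nu}$. For $0\le m<M$, put $j=n-m-1$. By positivity, $q_\nu=(1+O(\varepsilon))p_\nu$ in Lemma 2.1.2(b). Hence
$$\mathbb E[F_m(x_{j+1})\mid\mathcal F_j]=F_{m+1}(x_j)+O(\varepsilon\Delta_j)+J_m,$$
where
$$J_m=\sum_\xi\big[F_m(q(\xi)x_j+g(\xi))-F_m(q(\xi)x_j)\big].$$
Summing over $m$ and using Theorem 3.1.1,
$$\mathbb E\Delta_n=\sum_{m<M}\mathbb EJ_m+O(\varepsilon^2),\qquad\mathbb E|J_m|\le\mathbb E\sum_{\xi,\nu}|g_\nu(\xi)|\le C\varepsilon^2 .$$

*Evaluation of $J_m$.* Fix $\delta>0$ with $3\delta<\min D_{\mu\nu}/\max D_{\mu\nu}$, and let $\beta=e^{-(1-\delta)L}$. By Theorem 3.1.1, $\mathbb E[|g_\nu(\xi)|;\Delta_j>\beta]=o(\varepsilon^2)$. So we may assume $\Delta_j\le\beta$. Write $\mu=\hat\nu_j$.

On the segment $v=q(\xi)x_j+ug(\xi)$, $0\le u\le1$, we have $v_\mu\ge c$ and $0\le v_\nu\le C\beta$ for $\nu\ne\mu$. Except at finitely many points, the derivative of $F_m$ along it is $\sum_\nu g_\nu(\xi)\alpha_\nu(v)$. Here $\alpha_\nu(v)$ is the $\mathbb P_\nu$-probability that the Bayes rule for $v$ does not choose $\nu$. We estimate these probabilities as follows.

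- By Markov's inequality, $\alpha_\mu\le\sum_{\nu\ne\mu}v_\nu/v_\mu=o(1)$.
- Let $\nu\ne\mu$ and $mD_{\mu\nu}\le(1-2\delta)L$. To choose $\nu$, its log-likelihood ratio against $\mu$ must reach $(1-\delta)L-C$. Under $\mathbb P_\nu$ this ratio has mean $mD_{\mu\nu}$ and variance $O(L)$. Hence $\alpha_\nu=1-o(1)$.
- Let $\nu\ne\mu$, $mD_{\mu\nu}\ge(1+2\delta)L$ and $v_\nu\ge e^{-(1+\delta)L}$. Then $\nu$ is chosen if its log-likelihood ratio exceeds $(1+\delta)L+C$ against $\mu$, and $2\delta L+C$ against every other label. By Chebyshev's inequality and the choice of $\delta$, $\alpha_\nu=o(1)$.

The part of the segment on which $v_\nu<e^{-(1+\delta)L}$ contributes at most $e^{-(1+\delta)L}=o(\varepsilon^2)$ to the $\nu$-th term. Only $O(\delta L)$ values of $m$ are not covered above.

Now $\sum_\xi g_\nu(\xi)=\mathbb E[x_{j+1}(\nu)\mid\mathcal F_j]-x_j(\nu)$. With $I_j=1\{\hat\nu_j=\mu\}$, we therefore have
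$$\mathbb E\Delta_n=\sum_{\mu\ne\nu}\ \sum_{1\le n-j\le L/D_{\mu\nu}}\mathbb E\big[I_j\,(x_{j+1}(\nu)-x_j(\nu))\big]+(O(\delta)+o(1))\,\varepsilon^2L .$$

*Identification of the rates.* Replace $x$ by $y$ and sum the difference by parts. The boundary terms are $O(\varepsilon^2)$, since $\mathbb E|y_j-x_j|\le C\varepsilon^2$. The other terms are each bounded by $C\varepsilon\,\mathbb P(\hat\nu_{j+1}\ne\hat\nu_j)\le C\varepsilon^3$, because under positivity a change of $\hat\nu$ requires $\Delta_j\ge c$.

By Lemma 2.2.1,
$$\mathbb E[I_j(y_{j+1}(\nu)-y_j(\nu))]=\mathbb Er_j(\mu,\nu)+O(\varepsilon^2\mathbb E\Delta_j).$$
Letting $\varepsilon\to0$ and then $\delta\to0$ completes the proof. ∎

### 5.3 Proofs of results in Section 4

#### 5.3.1 Excursions of the ideal process

Assume positivity and the non-lattice condition. Let $\tilde x_n$ be the Bayes posterior of $\nu$ under $\tilde{\mathbb P}=\sum_\nu x(\nu)\mathbb P_\nu$, for a prior with $x(\mu)=1-u$. Under $\mathbb P_\nu$, if $x(\nu)>0$, it converges to $\mathbf e_\nu$. Let $\tilde Z$ consist of $\mu$, the limiting label, and the suprema $\tilde h_\nu=\sup_n\tilde x_n(\nu)$ for $\nu\neq\mu$.

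**Lemma 5.3.1.** *For $f$ as in Theorem 4.1.1(b), uniformly in the prior,*
$$\tilde{\mathbb E}f(\tilde Z)=\sum_{\nu\ne\mu}x(\nu)\,\mathbf n_{\mu\nu}(f)+o(u)\qquad\text{as }u\to0.$$

*Proof.* Put $o_n(\nu)=\tilde x_n(\nu)/\tilde x_n(\mu)$ and $O_\nu=\sup_no_n(\nu)$ for $\nu\ne\mu$. Fix $\beta\in(0,h_0)$, and let $\tau$ be the first time at which some $o_n(\nu)$ exceeds $\beta$. For fixed $m$,
$$\mathbb P_{\nu}(\tau\le m)=o(u)\quad\text{for every label }\nu,\tag{5.3}$$
since this event is empty for small $u$. Below, $\mu,\nu,\nu'$ are distinct.

Under $\mathbb P_\nu$, the process $b^{-n}\sqrt{\tilde x_n(\nu')/\tilde x_n(\nu)}$ is a supermartingale. Applying the maximal inequality from time $m$ on gives
$$x(\nu)\,\mathbb P_\nu(\tilde h_{\nu'}>\beta)\le o(u)+ub^m/\sqrt\beta .$$
Since $m$ is arbitrary, the left side is $o(u)$. Since $\beta$ is arbitrary, $\mathbb P_\nu$ contributes $x(\nu)f(\mu,\nu,\mathbf e_\nu)+o(u)$.

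Under $\mathbb P_\mu$, the $o_n(\nu)$ are martingales, and $b^{-n}\sqrt{o_n(\nu)o_n(\nu')}$ is a supermartingale. If $o_\tau(\nu)\ge\beta$, the conditional probability that $O_{\nu'}>\beta$ is at most
$$\min\big(1,o_\tau(\nu')/\beta\big)\le\sqrt{o_\tau(\nu)o_\tau(\nu')}/\beta .$$
So two of the $O_\nu$ exceed $\beta$ with probability at most $o(u)+Cub^m/\beta$, which is again $o(u)$.

Outside this event, $\tilde{\mathbf h}$ lies within $N\beta$ of $\frac{O_\nu}{1+O_\nu}\mathbf e_\nu$, where $O_\nu$ is the largest of the suprema. Also $\mathbb P_\mu(\max_\nu O_\nu>h_0)\le Cu/h_0$. Letting $\beta\to0$, we obtain
$$\mathbb E_\mu f(\tilde Z)=\sum_{\nu\ne\mu}\mathbb E_\mu f\Big(\mu,\mu,\frac{O_\nu}{1+O_\nu}\mathbf e_\nu\Big)+o(u).$$
By (4.1), for $h_0\le h<1$,
$$\mathbb P_\mu\Big(\frac{O_\nu}{1+O_\nu}>h\Big)=(\kappa_{\mu\nu}+o(1))\,x(\nu)\Big(\frac1h-1\Big).$$
This is the tail of the measure $\kappa_{\mu\nu}x(\nu)h^{-2}dh$ on $(0,1)$. ∎

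#### 5.3.2 Proof of Theorem 4.1.1

We isolate the properties used, so that the proof also applies in continuous time.

**(P1)** There is a process $y=x+O(\varepsilon)$ such that $y_n(\nu)-\sum_{j<n}\sum_\mu r_j(\mu,\nu)$ is a martingale, with $|r_j(\mu,\nu)|\le C\varepsilon^2x_j(\mu)$.

**(P2)** From any stopping time, the conditional mean wait for a rest time is $o(\varepsilon^{-2})$, uniformly.

**(P3)** From any stopping time, and over any fixed duration, $x$ can be coupled to the ideal process with the same starting point so that their maximal distance tends to $0$ in probability, uniformly. This is needed only in case (b).

Property (P1) is Lemma 2.2.1. By Lemma 2.1.2(c), a time $O(L)$ steps ahead is a rest time with conditional probability at least $1/2$, which gives (P2). Under positivity, Lemma 2.1.2(a) shows that the one-step probabilities and updates differ from the ideal ones by $O(\varepsilon)$. The latter are Lipschitz, which gives (P3).

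By (P1), (P2) and optional stopping, if $U\le U'$ are stopping times with no rest time in $[U,U')$, then
$$\mathbb E[x_{U'}\mid\mathcal F_U]=x_U+o(1).\tag{5.4}$$

*Step 1: the flux out of a vertex.* Fix a small $\delta>0$, with $\delta<h_0$ in case (b). Let $\sigma_0$ be the first rest time, and define inductively:

- $\mu_k=\hat\nu_{\sigma_k}$;
- $\tau_k$, the first time after $\sigma_{k-1}$ at which $x(\mu_{k-1})\le1-\delta$;
- $\sigma_k$, the first rest time $\ge\tau_k$.

Put $u_k=1-x_{\tau_k}(\mu_{k-1})\ge\delta$. Let $\bar S$ be the first rest time $\ge S$, and let $K=\#\{k:\tau_k\le\bar S\}$. Only the excursions ending at $\sigma_1,\dots,\sigma_K$ contribute to the left side of (4.2). Call their marks $Z_k$.

Let $\mathcal I_\mu$ be the union of the intervals $[\sigma_{k-1},\tau_k\wedge\bar S)$ with $\mu_{k-1}=\mu$. For $\nu\ne\mu$, sum the increments of $y(\nu)$ over $\mathcal I_\mu$. At a rest time with label $\mu$ we have $y(\nu)=O(\varepsilon^{1/3})$. Hence (P1) gives
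$$\mathbb E\sum_{k\le K,\ \mu_{k-1}=\mu}x_{\tau_k}(\nu)=\mathbb E\sum_{j\in\mathcal I_\mu}\sum_{\mu'}r_j(\mu',\nu)+O(\varepsilon^{1/3})(1+\mathbb EK).$$
Sum this over $\mu\ne\nu$ and use $u_k\ge\delta$. For small $\varepsilon$ we get
$$\mathbb E\sum_{k\le K}u_k\le C_T,\qquad\mathbb EK\le C_T/\delta.\tag{5.5}$$
To know beforehand that $\mathbb EK$ is finite, first replace $\bar S$ by $\bar S\wedge\sigma_{k_0}$ and then let $k_0\to\infty$.

By (P2) and (5.5), the times before $\bar S$ outside all the $\mathcal I_\mu$ have expected number $o(\varepsilon^{-2})$. Likewise $\mathbb E(\bar S-S)=o(\varepsilon^{-2})$. On $\mathcal I_\mu$ we have $x_j(\mu)>1-\delta$. Therefore
$$\mathbb E\sum_{k\le K,\ \mu_{k-1}=\mu}x_{\tau_k}(\nu)=\mathbb E\sum_{j<S}r_j(\mu,\nu)+O_T(\delta)+o(1).\tag{5.6}$$

*Step 2: jumps.* By (5.4), $\mathbb P(\mu_k=\nu\mid\mathcal F_{\tau_k})=x_{\tau_k}(\nu)+o(1)$. The event $\{k\le K\}$ belongs to $\mathcal F_{\tau_k}$. Sum over $k$, use (5.5) and (5.6), and let $\varepsilon\to0$ and then $\delta\to0$. This proves (a).

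*Step 3: spikes.* In case (b) we have $u_k\le C\delta$, by Lemma 2.1.2(a). Let $Z_k'$ be the mark with maxima $\mathbf h'$ taken over $[\tau_k,\sigma_k]$ only. Its heights differ from those of $Z_k$ by at most $\delta$. Both $f(Z_k)$ and $f(Z_k')$ vanish unless $\max\mathbf h'>h_0$. By (5.4), that event has conditional probability at most $(u_k+o(1))/h_0$.

We compare $Z_k'$ with the mark $\tilde Z$ of the ideal process started at $x_{\tau_k}$. Given $\beta>0$, choose $m$ such that, for every prior, $\tilde x_m$ is within $\beta^2$ of a vertex with probability at least $1-\beta$.

The starting point is at distance at least $\delta$ from every vertex. So up to time $m$ the ideal process stays away from the vertices, uniformly in probability. By (P3), with probability $1-o(1)$ we have $\sigma_k>\tau_k+m$, and the two paths agree up to $o(1)$ during these $m$ steps.

Afterwards, both paths stay within $\beta$ of the same vertex, except with probability $O(\beta)+o(1)$. For $x$ this holds until $\sigma_k$, by (5.4). For $\tilde x$ it holds forever, by the maximal inequality. Since $\beta$ is arbitrary,
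$$\mathbb E[f(Z_k')\mid\mathcal F_{\tau_k}]=\tilde{\mathbb E}f(\tilde Z)+o(1).$$

With Lemma 5.3.1 and the uniform continuity of $f$, this gives
$$\Big|\mathbb E[f(Z_k)\mid\mathcal F_{\tau_k}]-\sum_{\nu\ne\mu_{k-1}}x_{\tau_k}(\nu)\,\mathbf n_{\mu_{k-1}\nu}(f)\Big|\le\omega(\delta)u_k+o(1),$$
where $\omega(\delta)\to0$ as $\delta\to0$. Summing over $k\le K$ as in Step 2 proves (b). ∎

#### 5.3.3 Proof of Corollary 4.2.1

Apply (P2) and Markov's inequality at the points of a grid of mesh $\beta\varepsilon^{-2}$, with $\beta$ arbitrary. It follows that all gaps between rest times up to time $T\varepsilon^{-2}$ are $o(\varepsilon^{-2})$ in probability. By (5.4), the first label has limiting law $x_0$.

Restart at a rest time with label $\mu$. Call an excursion *large* if it is a jump or, for the second assertion, if $\max\mathbf h>h$, where $h\in(0,1)$ is fixed. Let $\sigma^*$ be the end of the first large excursion, $Z^*$ its mark, and $\zeta=\varepsilon^2\sigma^*$. Let $\Gamma$ be the restriction of $\sum_{\nu\ne\mu}Q(\mu,\nu)\mathbf n_{\mu\nu}$ to large marks.

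Apply (4.2) to $f1_{\rm large}$, with $f$ continuous (a function of the labels for the first assertion) and $S=\sigma^*\wedge\lfloor s\varepsilon^{-2}\rfloor$. The indicator is handled by approximation from above and below, since $\mathbf n_{\mu\nu}$ does not charge $\{\max\mathbf h=h\}$. Step 1 shows that $\varepsilon^2\sum_{j<S}(1-x_j(\mu))\to0$ in mean.

Consequently, every subsequential limit law of $(\zeta,Z^*)$, with $\zeta\in[0,\infty]$, satisfies
$$\mathbb E[f(Z^*);\zeta\le s]=\Gamma(f)\,\mathbb E[\zeta\wedge s]$$
for all but countably many $s$. Taking $f=1$ shows that $\zeta$ is exponential with parameter $\Gamma(1)$. General $f$ then show that $\Gamma\ge0$ and, if $\Gamma(1)>0$, that $Z^*$ is independent of $\zeta$ with law $\Gamma/\Gamma(1)$.

The convergence is uniform in the starting data, so we can restart at $\sigma^*$ and iterate. The successive waiting times and marks converge jointly to those of the process in the statement. This gives both assertions. ∎

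#### 5.3.4 Proof of Theorem 4.3.1

We verify (P1)–(P3) and Lemma 5.3.1. The two preceding proofs then apply, with sums over time replaced by integrals and with $u_k=\delta$.

*(P1).* The map $\mathcal L_0^*$ annihilates diagonal matrices and is invertible on off-diagonal ones. Also $\mathcal L_1^*[\Pi_\nu]=i[H_1,\Pi_\nu]$. Hence $\mathcal Q\mathcal L^*[\Pi_\nu+X^\nu]=0$ has an off-diagonal solution
$$X^\nu=-i\varepsilon(\mathcal L_0^*)^{-1}[H_1,\Pi_\nu]+O(\varepsilon^2).$$
It follows that $\mathcal L^*[\Pi_\nu+X^\nu]=\sum_\mu R(\mu,\nu)\Pi_\mu$, where
$$R(\mu,\nu)=\langle\mu|\,\varepsilon^2\mathcal L_2^*[\Pi_\nu]+i\varepsilon[H_1,X^\nu]\,|\mu\rangle+O(\varepsilon^3).$$
This is $O(\varepsilon^2)$, and equals $\varepsilon^2Q(\mu,\nu)+O(\varepsilon^3)$ for $\mu\ne\nu$. Take $y_t(\nu)=\mathrm{Tr}(\rho_t(\Pi_\nu+X^\nu))$ and $r_t(\mu,\nu)=R(\mu,\nu)x_t(\mu)$.

*(P2).* With $\bar l=\sum_\nu x(\nu)l(\nu)$, the populations satisfy
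$$dx(\nu)=x(\nu)\,(l(\nu)-\bar l)\cdot dW^0+O(\varepsilon)\,dt+O(\sqrt\varepsilon)\cdot d(W^1,W^2).$$
By Itô's formula, $\sum_\nu x(\nu)^2$ has drift at least $\sum_\nu x(\nu)^2|l(\nu)-\bar l|^2-C\varepsilon$. The two largest populations are both at least $\Delta/N$, and $\bar l$ cannot be close to both of their vectors $l$. So the drift is at least $c\Delta^2-C\varepsilon$, which is at least $c'\varepsilon^{2/3}$ outside rest times. The mean wait is therefore $O(\varepsilon^{-2/3})$.

*(P3).* The coefficients are Lipschitz on the compact state space and converge uniformly as $\varepsilon\to0$, so Gronwall's lemma applies. At $\varepsilon=0$ the populations solve the closed filtering equation for the posterior of $\nu$, where $\mathbb P_\nu$ is the law of Brownian motion with drift $l(\nu)$.

*Lemma 5.3.1.* The supermartingale properties hold with $b=\max_{\mu\ne\nu}e^{-|l(\mu)-l(\nu)|^2/8}$. The log-odds are Brownian motions with drift, so (5.3) follows from Gaussian tail bounds. Under $\mathbb P_\mu$, the odds $o_t(\nu)$ form a continuous martingale tending to $0$. Hence $\mathbb P_\mu(O_\nu>z)=o_0(\nu)/z$ for $z\ge o_0(\nu)$, which is (4.1) with $\kappa_{\mu\nu}=1$. ∎

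## References

[1] M. Ballesteros, M. Fraas, J. Fröhlich, B. Schubnel. Indirect retrieval of information and the emergence of facts in quantum mechanics. arXiv:1506.01213.

[2] H. Maassen, B. Kümmerer. Purification of quantum trajectories. *IMS Lecture Notes–Monograph Series* 48 (2006), 252–261.

[3] M. Bauer, D. Bernard. Convergence of repeated quantum nondemolition measurements and wave-function collapse. *Phys. Rev. A* 84 (2011), 044103.

[4] M. Ballesteros, N. Crawford, M. Fraas, J. Fröhlich, B. Schubnel. Perturbation theory for weak measurements in quantum mechanics, I. arXiv:1709.03149.

[5] M. Bauer, D. Bernard, A. Tilloy. Computing the rates of measurement-induced quantum jumps. *J. Phys. A* 48 (2015), 25FT02.

[6] T. Benoist, C. Bernardin, R. Chetrite, R. Chhaibi, J. Najnudel, C. Pellegrini. Emergence of jumps in quantum trajectories via homogenization. arXiv:2103.01916.

[7] R. Khasminskii, O. Zeitouni. Asymptotic filtering for finite state Markov chains. *Stochastic Process. Appl.* 63 (1996), 1–10.

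[8] A. Tilloy, M. Bauer, D. Bernard. Spikes in quantum trajectories. *Phys. Rev. A* 92 (2015), 052111.

[9] M. Bauer, D. Bernard. Stochastic spikes and strong noise limits of stochastic differential equations. arXiv:1705.08163.

[10] M. Kolb, M. Liesenfeld. Stochastic spikes and Poisson approximation of one-dimensional stochastic differential equations with applications to continuously measured quantum systems. arXiv:1804.09501.

[11] C. Bernardin, R. Chetrite, R. Chhaibi, J. Najnudel, C. Pellegrini. Spiking and collapsing in large noise limits of SDEs. arXiv:1810.05629.

[12] A. Sherry, C. Bernardin, A. Dhar, A. Kundu, R. Chetrite. Spikes in Poissonian quantum trajectories. arXiv:2411.11760.

[13] W. Feller. *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. Wiley, 1971.

[14] D. Siegmund. *Sequential Analysis: Tests and Confidence Intervals*. Springer, 1985.

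[15] C. M. Goldie. Implicit renewal theory and tails of solutions of random equations. *Ann. Appl. Probab.* 1 (1991), 126–166.
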